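\documentclass{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm,hyperref}

\theoremstyle{definition}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Lem}[Th]{Lemma}
\newtheorem{Rem}[Th]{Remark}
\newtheorem*{PropQ}{Proposition Q}
\newtheorem*{PropE}{Proposition E}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Qb}{\overline{\Q}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\tb}{\textbf}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Tr}{Tr}

\title{Rational Models of CM Abelian Varieties and Their Failure in Dimension Eight}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that every simple polarized CM abelian variety of dimension at most seven with field of moduli $\Q$ has a model over $\Q$, whatever its endomorphism order and polarization. The bound is sharp: we construct a principally polarized counterexample of dimension eight with CM by a maximal order. Descent to $\Q$ also holds whenever the dimension is squarefree or the square of a prime. Descent to an arbitrary field of moduli holds whenever the CM field is abelian or the dimension is an odd prime. This corrects and extends a theorem of Shang on threefolds, and answers the descent question he raised for fourfolds.
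\end{abstract}

\maketitle

\section{Introduction}

An elliptic curve with rational $j$-invariant can be defined over $\Q$. In higher dimension, a polarized abelian variety need not have a model over its field of moduli \cite{S2}. We study the following statement.
\begin{itemize}
\item[$(\ast_g)$] Every simple polarized CM abelian variety of dimension $g$ whose field of moduli is $\Q$ has a model over $\Q$.
\end{itemize}

Shimura \cite{S1} and Yoshida \cite{Yo} related the descent of CM abelian varieties, and the obstructions to it, to Galois equivariant Hecke characters. Murabayashi \cite{Mu} constructed such characters for surfaces with CM by a maximal order. For threefolds with CM by a maximal order, 37 CM fields occur. K{\i}l{\i}\c{c}er, Labrande, Lercier, Ritzenthaler, Sijsling and Streng \cite[Theorem 1.1]{K} used curves of genus three to show that the principally polarized ones descend to $\Q$. Shang \cite[Theorem 3.3]{Sh} constructed Hecke characters for 28 of the fields and asserted that there is no $\Q$-model for the other nine. The latter assertion is incorrect (see Remark \ref{shang}). He also asked what happens for fourfolds, expecting that some do not descend.

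In this paper we show that $(\ast_g)$ is true for $g\le 7$ and false for $g=8$. It is also true for all squarefree $g$ and all squares of primes, so $8$ is the only exception below $12$.

We obtain models from the eigenlines of the CM field in the tangent space. Rigidifying by differentials is an old idea, cf.\ \cite{S2}. It has been developed systematically by Bresciani, Vistoli and Yang \cite{BVY}, whose criteria use the eigenspaces of the automorphism group and already apply when its order is prime to $g$. The eigenlines of the CM field are finer, and for $g\le7$ they leave only fourfolds with a quaternion CM field. We prove that these never have field of moduli $\Q$. The analytic part of that proof follows Louboutin's method for class number problems \cite{L2,LO}. The counterexample in dimension eight is detected by supersingular reduction at $17$.

\tb{Notation:} Throughout, $A$ is a simple abelian variety of dimension $g$ over $\Qb\subset\mathbb{C}$ such that $K=\End(A)\otimes\Q$ is a CM field of degree $2g$, and $\lambda$ is a polarization. We write $\Phi$ for the CM type, $F$ for the maximal real subfield of $K$, and $\rho$ or a bar for complex conjugation. The field of moduli of $(A,\lambda)$ is $k$, and a model always means a model of the pair $(A,\lambda)$. The group $\mu=\Aut(A,\lambda)$ consists of the roots of unity in $\End(A)$, and $w$ is its order. For a number field $L$ we write $\Gamma_L$, $C_L$, $h_L$, $d_L$ for its absolute Galois group, class group, class number and absolute discriminant, and $\kappa_L$ for the residue of $\zeta_L$ at $1$. Galois groups act on the left.

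\section{Preliminaries}

We first collect the known results that we use. Since $A$ is simple, $\Phi$ is not induced from a proper CM subfield. Equivalently, the sets $\sigma\Phi$ with $\sigma\in\Gamma_\Q$ separate the embeddings of $K$ \cite[\S8.2]{S3}. In particular, $\Phi x=\Phi$ with $x\in\Aut(K)$ forces $x=1$.

Let $\cE$ be the profinite group of semilinear automorphisms of $(A,\lambda)$. It is an extension
\[
1\to\mu\to\cE\to\Gamma_k\to1 .
\]
By Weil descent, there is a model over a finite extension $k'/k$ if and only if this sequence splits continuously over $\Gamma_{k'}$. Conjugation by $\cE$ defines a homomorphism $\Gamma_k\to\Aut(K)$, $\sigma\mapsto[\sigma]$. An element over $\sigma$ acts $[\sigma]$-semilinearly on the rational Tate module $V_\ell A\cong K\otimes\Q_\ell$, and multiplies the Weil pairing by the cyclotomic character. It also acts $\sigma$-semilinearly on $\Lie A=\bigoplus_{\varphi\in\Phi}L_\varphi$, taking the eigenline $L_\varphi$ to $L_{\sigma*\varphi}$, where
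\[
\sigma*\varphi=\sigma\circ\varphi\circ[\sigma]^{-1}.
\]
Thus $\sigma\Phi=\Phi[\sigma]$, and this equation determines $[\sigma]$.

\begin{Th}[{\cite[\S7]{ST}, \cite[\S19]{S3}}]\label{cm}
Suppose that $K\subset\Qb$ is Galois over $\Q$ and that $A$ and its endomorphisms are defined over $K$. Let $\fp\nmid\ell$ be any prime of $K$. The inertia group at $\fp$ acts on $V_\ell A$ through the roots of unity of $K$. Every Frobenius element at $\fp$ acts as some $\pi\in K$ with $\pi\bar\pi=N\fp$ and $(\pi)=\prod_{\varphi\in\Phi}\varphi^{-1}(\fp)$.
\end{Th}

We use the class number formula in the form
\begin{equation}\label{cnf}
h_K/h_F=2^{-g}\,Q_K\,w_K\,(\zeta_K/\zeta_F)(0),
\end{equation}
where $w_K$ is the number of roots of unity in $K$ and $Q_K=[N_{K/F}\cO_K^\times:\cO_F^{\times2}]\in\{1,2\}$.

\begin{Th}[Louboutin--Okazaki \cite{LO}]\label{lo}
There are exactly two CM fields which are Galois over $\Q$ with quaternion group of order $8$ and whose class group is killed by $2$. Their maximal real subfields are $\Q(\sqrt2,\sqrt3)$ and $\Q(\sqrt5,\sqrt{21})$.
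\end{Th}

\begin{Th}\label{upper}
Let $\chi_\Delta$ be the character of the real quadratic field of discriminant $\Delta$.
\begin{itemize}
\item[\tb{a)}] (Ramar\'e \cite{Ra}) We have $L(1,\chi_\Delta)\le\frac12\log\Delta$.
\item[\tb{b)}] (Louboutin \cite{L1,L2}) If $L(\beta,\chi_\Delta)=0$ with $\frac12\le\beta<1$, then $L(1,\chi_\Delta)\le\frac18(1-\beta)\log^2\Delta$.
\end{itemize}
\end{Th}

\section{Main Results}

\begin{Lem}\label{line}
If $\Gamma_{k'}\subset\Gamma_k$ fixes some $\varphi\in\Phi$ under $*$, then $(A,\lambda)$ has a model over $k'$. If no prime divides both $w$ and the size of every $\Gamma_k$-orbit in $\Phi$, then $(A,\lambda)$ has a model over $k$.
\end{Lem}

\begin{proof}
The preimage $\cE'$ of $\Gamma_{k'}$ preserves $L_\varphi$, and its action on $L_\varphi^{\otimes w}$ factors through $\Gamma_{k'}$. By Hilbert 90 there is a nonzero invariant $u\in L_\varphi^{\otimes w}$. The set $\{v\in L_\varphi:v^{\otimes w}=u\}$ is stable under $\cE'$, and $\mu$ acts on it simply transitively. The stabilizer of one of its elements is therefore an open subgroup of $\cE'$ mapping isomorphically onto $\Gamma_{k'}$. This proves the first claim.

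By restriction and corestriction, the class of $\cE$ in $H^2(\Gamma_k,\mu)$ is then killed by the size of each orbit. It is also killed by $w$.
\end{proof}

\begin{Th}\label{anyk}
If $K$ is abelian over $\Q$, or if $g$ is an odd prime, then $(A,\lambda)$ has a model over its field of moduli.
\end{Th}

\begin{proof}
If $K$ is abelian, then $\sigma\Phi=\Phi\sigma|_K$. So $[\sigma]=\sigma|_K$ and every $\varphi$ is fixed.

Let $g$ be an odd prime. Lemma \ref{line} applies unless $\Phi$ is a single orbit and $g\mid w$. In that case $g-1$ divides $2g$, so $g=3$ and $\sqrt{-3}\in K$. Restriction of embeddings to $\Q(\sqrt{-3})$ is equivariant for $*$, so its nonempty fibres in $\Phi$ have equal size. As $|\Phi|=3$, there is only one such fibre. Then $\Phi$ is induced from $\Q(\sqrt{-3})$, a contradiction.
\end{proof}

\begin{Rem}\label{shang}
All 37 fields of \cite{Sh} are cyclic, so Theorem \ref{anyk} gives $\Q$-models for all of them. The error in \cite{Sh} is in case \tb{i)} of the non-existence proof at the end of Section 4. If a prime $\fp$ of $F$ splits in $K$, a primitive cube root of unity maps to $(\omega,\omega^2)\in F_\fp\times F_\fp$. This is not in the diagonal, so the restriction of the Hecke character to the ideles of $F$ does not determine its value.
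\end{Rem}

Now suppose $k=\Q$, and embed $K$ in $\Qb$. If $[\sigma]=1$, then $\sigma$ preserves every Galois translate of $\Phi$, so it fixes every embedding of $K$. Hence the Galois closure of $K$ has degree at most $|\Aut(K)|$. It follows that $K$ is Galois over $\Q$, and that $\sigma\mapsto[\sigma]$ is an automorphism of $G=\Gal(K/\Q)$ fixing the central element $\rho$. The action $\sigma*x=\sigma x[\sigma]^{-1}$ is defined on all of $G=\Phi\sqcup\rho\Phi$. It commutes with multiplication by $\rho$ and preserves $\Phi$, so
\begin{equation}\label{norho}
\sigma*x\ne\rho x\qquad\text{for all }\sigma,x\in G.
\end{equation}

The next two propositions are proved in Sections \ref{secQ} and \ref{secE}.

\begin{PropQ}
If $k=\Q$, then $G$ is not the quaternion group of order $8$.
\end{PropQ}

\begin{PropE}
Let $K=\Q\big(\sqrt{-3},\sqrt{-5-2\sqrt2},\sqrt{-5+2\sqrt2}\big)$. There is a simple principally polarized abelian variety of dimension $8$, with endomorphism ring $\cO_K$ and field of moduli $\Q$, which has no model over $\Q_{17}$.
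\end{PropE}

\begin{Th}\label{main}
The statement $(\ast_g)$ is true if $g$ is squarefree or the square of a prime, and in the latter case the CM field is necessarily abelian. The statement $(\ast_8)$ is false. In particular, $8$ is the least dimension in which $(\ast_g)$ fails.
\end{Th}

\begin{proof}
Proposition \tb{E} disproves $(\ast_8)$. For the rest, assume $k=\Q$.

If $g=\ell^2$ with $\ell$ an odd prime, then $G$ is the direct product of $\langle\rho\rangle$ and a group of order $\ell^2$, hence abelian. Let $g=4$. If $G$ were dihedral and $\sigma$ had order $4$, then $[\sigma]$ would be conjugate to $\sigma^{-1}=\rho\sigma$, contradicting \eqref{norho}. So $G$ is abelian by Proposition \tb{Q}. In both cases Theorem \ref{anyk} applies.

Let $g$ be squarefree and let $\ell$ be a prime. By Lemma \ref{line} it suffices to find an orbit in $\Phi$, or equivalently in $G$, of size prime to $\ell$. One exists if $\ell\nmid g$. If $\ell\mid g$, we show that a Sylow $\ell$-subgroup $P$ has a fixed point in $G$. Choose $x\in G$ with $x[P]x^{-1}=P$. There are three cases.

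\tb{i)} $\ell=2$. Then $P=\langle\rho,\sigma\rangle$ has order $4$, and $x[\sigma]x^{-1}$ is $\sigma$ or $\rho\sigma$. By \eqref{norho} it is $\sigma$, so $P$ fixes $x$.

\tb{ii)} $\ell$ is odd and $P$ is normal. The $P$-orbit of any $y$ lies in $Py=yP$. If there were no fixed point, each orbit would be a whole coset. Then $\Phi P=\Phi$, which is impossible.

\tb{iii)} $\ell$ is odd and $P=\langle\sigma\rangle$ is not normal. Its image in $G/\langle\rho\rangle$ is not normal either. This quotient has squarefree order, so its commutator subgroup $Z$ is cyclic. The group $P$ acts faithfully on $Z$, since otherwise its image would be the Sylow subgroup of the abelian normal subgroup $PZ$. As $\Aut(Z)$ is abelian, $x[\sigma]x^{-1}$ and $\sigma$ act on $Z$ in the same way. They are therefore equal, and $P$ fixes $x$.
\end{proof}

\section{Quaternion CM Fields}\label{secQ}

This section proves Proposition \tb{Q}. Suppose that $k=\Q$ and that $G$ is quaternion of order $8$. Then $F$ is biquadratic and contains every proper subfield of $K$, so $w=w_K=2$. By Lemma \ref{line} there is a model over $K$, and its endomorphisms are defined over $K$. Thus Theorem \ref{cm} describes the action on $V_\ell A$ of the preimage $\{\pm1\}\times\Gamma_K$ of $\Gamma_K$ in $\cE$.

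Identify $\Z[G]/(1+\rho)$ with the ring of Hamilton quaternions with integer coordinates. The sum of the elements of any CM type maps to $\pm1\pm\mathbf i\pm\mathbf j\pm\mathbf k$, which is twice a unit of order $3$ or $6$ in the Hurwitz order $\mathcal H$. Since $\sigma\Phi=\Phi[\sigma]$, the automorphism $\sigma\mapsto[\sigma]$ is conjugation by such a unit. Hence it permutes the three subgroups of order $4$ cyclically.

All subgroups of $G$ are normal, so a rational prime $p$ has well-defined inertia and decomposition groups $I_p\subset D_p$.

\begin{Lem}\label{local}
We have $F=\Q(\sqrt p,\sqrt q)$ for distinct primes $p,q$ such that
\begin{equation}\label{pq}
p\not\equiv3\pmod 4,\qquad q\equiv1\pmod 8,\qquad \Big(\frac pq\Big)=1 .
\end{equation}
The groups $I_p=D_p$ and $I_q=D_q$ are distinct and of order $4$. Every other ramified prime $r$ has $|I_r|=2$ and $|D_r|=4$.
\end{Lem}

\begin{proof}
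Let $p$ be any ramified prime, let $\fp\mid p$, and let $\pi$ be as in Theorem \ref{cm}. Since $\rho\in I_p$, we have $(\pi)=(\bar\pi)$. So $\pi/\bar\pi$ is a root of unity and $\pi^2=\pm N\fp$. If $D_p=I_p$, this gives $\sqrt p\in F$. If $[D_p:I_p]=2$, it gives $\pi=\pm p$.

Suppose $|I_p|=4$ and $\ell\ne p$. Let $T\in\cE$ lie over an inertia element whose image generates $I_p$. On $V_\ell A\cong K\otimes\Q_\ell$ we have $T^2x=a\bar x$ for some $a$. This map preserves the Weil pairing, which has the form $\Tr(\xi x\bar y)$ with $\bar\xi=-\xi$. Hence $a\bar a=-1$, that is,
\begin{equation}\label{T4}
T^4=-1\quad\text{on }V_\ell A.
\end{equation}
Assume also that $D_p=G$, and let $S\in\cE$ lie over a Frobenius element at the same place of $\Qb$. Then $S^2T^{-2}$ lies over a Frobenius element of $\Gamma_K$, so it acts as $\pm p$. Thus $S$ commutes with $T^2$ on $V_\ell A$. But $STS^{-1}T$ lies over an inertia element of $\Gamma_K$, so it acts as $\pm1$. This gives $ST^2S^{-1}=T^{-2}=-T^2$, a contradiction. So $|I_p|=4$ implies $D_p=I_p$.

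An odd prime $p$ ramified in $F$ is tamely ramified in $K$, so $|I_p|=4$. Then $D_p=I_p$, whence $p\equiv1\pmod4$ and $\sqrt p\in F$. As $F$ is real, it follows that $F=\Q(\sqrt p,\sqrt q)$ with primes $p,q\not\equiv3\pmod 4$ and $q$ odd. The group $D_q=I_q$ fixes $\sqrt p$, so $(p/q)=1$. If $p=2$, then $q\equiv1\pmod 8$, so $2$ splits in $\Q(\sqrt q)$ and $I_2=D_2=\Gal(K/\Q(\sqrt q))$.

If $p$ is odd, we may exchange $p$ and $q$ if necessary so that $[I_p]=I_q$. Take $\ell=q$ in \eqref{T4}. We have $Tx=b\,\tau(x)$ for some $b$, where $\tau$ generates $I_q=D_q$. So $-1$ is a norm from a totally ramified cyclic quartic extension of $\Q_q$. It is then a fourth power modulo $q$, and $q\equiv1\pmod8$.

Finally, any other ramified prime $r$ has $I_r=\langle\rho\rangle$ and $\sqrt r\notin F$. Hence the cyclic group $D_r/I_r$ has order $2$.
\end{proof}

\begin{Lem}\label{amb}
Complex conjugation acts trivially on $C_K$.
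\end{Lem}

\begin{proof}
By Theorem \ref{cm}, the element $\Psi=\sum_{\varphi\in\Phi}\varphi^{-1}$ kills $C_K$. Its image in $\Z[G]/(1+\rho)$ has reduced norm $4$, so $4$ kills $(1-\rho)C_K$. It remains to treat the $2$-part $C$ of $C_K$.

Let $\cG$ be the Galois group over $\Q$ of the Hilbert $2$-class field of $K$. It is an extension of $G$ by $C$, and its inertia groups inject into $G$. Choose generators $a,b,t_r$ of inertia groups at $p$, $q$ and the other ramified primes $r$. Their conjugates generate $\cG$. As $\cG$ is a $2$-group, these elements themselves generate it. The subgroup $\cG_0=\langle a,b\rangle$ surjects onto $G$. We first show that $\rho$ fixes $C\cap\cG_0$.

Consider the left ideal $\Lambda=\Z[G](a-1)\cap\Z[G](b-1)$. It consists of the elements whose coefficients sum to zero on every coset of $I_p$ and of $I_q$. Put $V=G/\langle\rho\rangle$. Then $x\in\Lambda$ if and only if its image in $\Z[V]$ is an integer multiple of $(1-a)(1-b)$. Hence the image of $\Lambda$ in $\Z[G]/(1+\rho)$ consists of the quaternions whose four coordinates have equal parity, which is $2\mathcal H$. Both $\Psi\Lambda$ and $(1-\rho)\Lambda$ therefore have image $4\mathcal H$ in $\Z[G]/(1+\rho)$, and both have image $0$ in $\Z[V]$. So
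\[
\Psi\Lambda=(1-\rho)\Lambda.
\]
Writing $J$ for augmentation ideals, we have the standard exact sequence of $G$-modules
\[
0\to C\to Y\to J_G\to0,\qquad Y=J_\cG/J_CJ_\cG,
\]
where $c\mapsto c-1$. Since $a^4=1$ in $\cG$, the element $a-1\in Y$ is killed by $1+a+a^2+a^3$, which generates the annihilator of $a-1\in J_G$. So $a-1\mapsto a-1$ defines a $G$-linear section $e_a:\Z[G](a-1)\to Y$. Define $e_b$ likewise. For $y\in\cG_0$, the element $y-1\in Y$ lies in the sum of the images of $e_a$ and $e_b$. Thus $C\cap\cG_0\subset(e_a-e_b)(\Lambda)$. This submodule of $C$ is killed by $\Psi$, hence by $1-\rho$.

Now let $s_r$ be a Frobenius element in the decomposition group containing $t_r$. It commutes with the involution $t_r$, and $s_r^2$ maps to $\rho$. So $t_rs_r^{-2}$ lies in $C$ and commutes with $t_r$, that is, it lies in $C^{\rho}$. Write $s_r=cy$ with $c\in C$ and $y\in\cG_0$. Then $s_r^2=((1+y)c)\cdot y^2$, and $1+y$ lies in the ideal $\mathfrak m=(2,J_G)$. Hence $\cG$ is generated by $\cG_0$ and the normal subgroup $C^\rho+\mathfrak mC$. As $C\cap\cG_0\subset C^\rho$, we get $C=C^\rho+\mathfrak mC$. Nakayama's lemma gives $C=C^\rho$.
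\end{proof}

Let $n$ be the number of rational primes ramified in $K$. Let $\psi$ be the irreducible character of $G$ of degree two, and write its Artin conductor as $f^2$ with $f>0$. Then
\[
\zeta_K(s)=\zeta_F(s)L(s,\psi)^2,\qquad d_K=d_Ff^4 .
\]
Being an abelian $L$-function of a real quadratic field, $L(s,\psi)$ is entire and takes a rational value at $0$. It is real on the real axis because $\psi$ is real.

An odd ramified prime has exponent $2$ in $f^2$. A ramified prime $r=2$ has exponent at least $4$. If $p=2$, the exponent is $8$, because $\psi|_{D_2}$ is a sum of two characters of conductor $16$. Thus
\begin{equation}\label{cond}
f=f_0d,\qquad d\ge3^{n-2},\qquad f_0=\begin{cases}pq=\sqrt{d_F}&\text{if }p\neq2,\\16q=2\sqrt{d_F}&\text{if }p=2.\end{cases}
\end{equation}

\begin{Lem}\label{small}
We have $|L(1,\psi)|\le2^{n+1}\pi^2/f$. Moreover, $\{p,q\}$ is not $\{2,17\}$, $\{5,41\}$ or $\{13,17\}$.
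\end{Lem}

\begin{proof}
By Lemma \ref{local}, exactly $2n$ finite and $4$ infinite places ramify in $K/F$. Chevalley's ambiguous class number formula and Lemma \ref{amb} give
\[
h_K/h_F=2^{2n+3}/[\cO_F^\times:\cO_F^\times\cap N_{K/F}K^\times].
\]
Norms from $K$ are totally positive. The fundamental units of $\Q(\sqrt p)$ and $\Q(\sqrt q)$ have norm $-1$, so together with $-1$ they have independent signatures. The index is therefore divisible by $8$. By \eqref{cnf}, $L(0,\psi)^2$ is a power of $2$ not exceeding $2^{2n+3}$. Since $L(0,\psi)$ is rational, $|L(0,\psi)|\le2^{n+1}$. The functional equation gives $|L(1,\psi)|=\pi^2|L(0,\psi)|/f$.

For the three listed pairs, $\Q(\sqrt p)$, $\Q(\sqrt q)$ and $\Q(\sqrt{pq})$ have class numbers $1$, $1$ and $2$. So the odd part of $h_F$ is trivial. Also $F$ is the Hilbert class field of a field of class number $2$, so $h_F$ is odd. Thus $h_F=1$ and $2C_K=(1+\rho)C_K=0$, contradicting Theorem \ref{lo}.
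\end{proof}

Table \ref{tab1} lists all the remaining pairs which satisfy \eqref{pq} and have $f_0<2100$. In particular $\sqrt{d_K}\ge445^3$, so $B:=\sqrt{d_K}/(2\pi)^4>50000$. Put
\[
M(\Delta)=\max\big(L(1,\chi_\Delta),\ \tfrac1{80}\log^2\Delta\big),\qquad M=\prod_\Delta M(\Delta),
\]
where the product is over the discriminants of the three quadratic subfields of $F$.

\begin{Lem}\label{large}
We have $L(1,\psi)^2\ge B^{-1/10}/(10M)$.
\end{Lem}

\begin{proof}
If $\zeta_F(0.9)\le0$, put $\beta=0.9$. Otherwise $\zeta_F$ has a zero $\beta\in(0.9,1)$, which is a zero of one of the three functions $L(s,\chi_\Delta)$. In either case $\zeta_K(\beta)\le0$ and $\kappa_F\le10(1-\beta)M$, where the second case uses Theorem \ref{upper}\,\tb{b)}.

Let $U$ be the positive function with $\int_0^\infty U(x)x^{s-1}dx=\Gamma(s)^4$. Hecke's integral representation reads
\[
B^s\Gamma(s)^4\zeta_K(s)=\frac{B\kappa_K}{s(s-1)}+\sum_{0\ne\fa\subset\cO_K}\int_1^\infty U\Big(\frac{xN\fa}{B}\Big)(x^s+x^{1-s})\frac{dx}x .
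\]
Take $s=\beta$ and keep only $\fa=\cO_K$. Since $x^{0.9}\le x^{1/2}$ on $(0,1)$, we get
\[
\frac{B\kappa_K}{\beta(1-\beta)}\ge\int_1^\infty U(x/B)\,x^{0.9}\,\frac{dx}x\ge B^{0.9}\Gamma(0.9)^4-B^{1/2}\pi^2 .
\]
Here $\Gamma(0.9)^4>1.3$ and $\pi^2B^{-0.4}<0.14$, so $\kappa_K\ge(1-\beta)B^{-1/10}$. Finally $L(1,\psi)^2=\kappa_K/\kappa_F$.
\end{proof}

\begin{proof}[Proof of Proposition \tb{Q}]
By \eqref{cond} we have $B\le f_0^3d^2/(2\pi)^4$. Lemmas \ref{small} and \ref{large} then give
\begin{equation}\label{final}
f_0^{1.7}\le\frac{640\pi^4}{(2\pi)^{0.4}}\cdot\frac{4^{n-2}}{d^{1.8}}\,M<30000\,M .
\end{equation}
The three discriminants have the form $\Delta_1,\Delta_2,\Delta_1\Delta_2$ with $\Delta_1\Delta_2\le f_0$. By Theorem \ref{upper}\,\tb{a)}, we have $M\le(\log f_0)^3/32$ if $\log f_0\le40$, and $M\le(\log f_0)^6/80^3$ otherwise. The second case clearly contradicts \eqref{final}. So does the first when $f_0\ge2100$, since $x^{1.7}/\log^3x$ is increasing for $x\ge2100$ and exceeds $990$ at $2100$. For $f_0<2100$, Table \ref{tab1} shows that \eqref{final} fails.
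\end{proof}

\section{The Example in Dimension Eight}\label{secE}

We turn to Proposition \tb{E}. Let $\theta_1^2=-5-2\sqrt2$ and $\theta_2^2=-5+2\sqrt2$, with $\theta_1\theta_2=\sqrt{17}$. The field $N=\Q(\theta_1,\theta_2)$ is a dihedral octic CM field, and $K=N(\sqrt{-3})$ has degree $16$. Its Galois group is $G=H\times\langle\rho\rangle$, where $H=\Gal(K/\Q(\sqrt{-3}))$ is the group of signed permutations of $\theta_1,\theta_2$.

Let $r\in H$ be the rotation $\theta_1\mapsto\theta_2\mapsto-\theta_1$, which changes the signs of both $\sqrt2$ and $\sqrt{17}$. The reflections form two conjugacy classes. One fixes $\sqrt2$ and moves $\sqrt{17}$, and the other does the opposite. Put
\[
\Phi=(H\smallsetminus\{1,r\})\cup\{\rho,\rho r\}.
\]
If $\Phi x=\Phi$, then $x\in H$ because $|\Phi\cap H|=6$. Then $\{1,r\}x=\{1,r\}$, so $x=1$. Thus $\Phi$ is a primitive CM type. Define an automorphism of $G$ by
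\[
[\rho]=\rho,\qquad[r]=r,\qquad[x]=xr\quad\text{for each reflection }x\in H .
\]
It exchanges the two classes of reflections. For $\sigma\in H$ we have $\sigma\{1,r\}=\{1,r\}[\sigma]$, so $\sigma\Phi=\Phi[\sigma]$ for all $\sigma\in G$.

\begin{Lem}\label{ram}
Let $\tau\in H$ be a reflection moving $\sqrt2$, and let $F_1$ be its fixed field in $F$.
\begin{itemize}
\item[\tb{a)}] The primes ramified in $K$ are $2,3,17$, each with index $2$. The different of $K$ is $(2\sqrt{-102})$.
\item[\tb{b)}] The extensions $K/F$ and $F_1(\sqrt{-3})/F_1$ are unramified at all finite primes.
\item[\tb{c)}] Each decomposition group at $17$ is $\langle t,\rho\rangle$, where the inertia generator $t\in H$ is a reflection fixing $\sqrt2$. The field $F_1$ has two primes above $17$. Both have degree one and split in $F$.
\item[\tb{d)}] Some prime ramifies in $F/F_1$. Every such prime lies above $2$ and splits in $F_1(\sqrt{-3})$.
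\end{itemize}
\end{Lem}

\begin{proof}
The field $N$ is unramified outside $2$ and $17$. We have $(\theta_1\pm\theta_2)^2=-10\pm2\sqrt{17}$, and the product of these two numbers is $32$. In $\Q_2$ we may take $\sqrt{17}\equiv9\pmod{32}$, so one of them is $8$ modulo $64$. Hence the completions of $N$ above $2$ are $\Q_2(\sqrt2)$. Those of $K$ and of $F=\Q(\sqrt{-3}\,\theta_1,\sqrt{-3}\,\theta_2)$ are $\Q_2(\sqrt2,\sqrt{-3})$. The inertia groups at $2$ are thus generated by $\tau$ and its conjugate. Now $F=F_1(\sqrt2)$ is unramified over $F_1$ outside $2$, and at a ramified prime the residue field of $F_1$ has four elements. This proves \tb{d)}.

We have $\sqrt2\in\Q_{17}$. At a prime above $17$ dividing $\theta_1$, the element $\theta_1^2$ is a uniformizer of $\Q_{17}$, while $\theta_2^2\equiv-10$ and $-3$ are nonresidues. The case of $\theta_2$ is symmetric. This gives the decomposition groups, and \tb{c)} follows because none of them contains $\tau$.

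The inertia group at $3$ is $\Gal(K/N)=\langle r^2\rho\rangle$, which meets $\langle\tau,\rho\rangle$ trivially. Adjoining $\sqrt{-3}$ is unramified away from $3$, so \tb{b)} holds. Part \tb{a)} follows from these local descriptions.
\end{proof}

\begin{Lem}\label{unique}
Up to $\cO_K$-linear isomorphism there is exactly one principally polarized abelian variety $(A,\lambda)$ with CM by $\cO_K$ of type $\Phi$. It is simple, and its field of moduli is $\Q$.
\end{Lem}

\begin{proof}
The quartic field $\Q(\theta_1)$ has discriminant $1088$ and Minkowski bound less than $6$. The primes $3$ and $5$ are inert in $\Q(\sqrt2)$, and the primes above $2$ are generated by $(1+\sqrt2\pm\theta_1)/2$. So its class number is one. Its unit index is one, as $1+\sqrt2$ has norm $-1$. By \eqref{cnf}, the irreducible character $\psi$ of degree two of $\Gal(N/\Q)$ has $L(0,\psi)=2$.

The other odd irreducible characters of $G$ are the quadratic characters of discriminants $-3$, $-24$, $-51$, $-408$. Their $L$-values at $0$ are $\frac13,2,2,4$. Hence
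\[
h_K/h_F=2^{-8}\cdot Q_K\cdot6\cdot\tfrac{16}3\cdot2^2=Q_K/2 ,
\]
so $Q_K=2$ and $h_K=h_F$. The surjective norm map $C_K\to C_F$ is then bijective, so the norm from $C_K$ to the narrow class group of $F$ is injective. Its image has index $2$ by Lemma \ref{ram}\,\tb{b)} and class field theory. Thus $F$ has narrow class number $2h_F$.

Consequently the squares have index $2=Q_K$ among the totally positive units, so every totally positive unit is a norm from $\cO_K^\times$. Also the signatures of units form a subgroup of index $2$ in $\{\pm1\}^8$. By Hilbert reciprocity for $K/F$, this is the subgroup with an even number of minus signs.

The varieties in question correspond to pairs $(\fa,\xi)$, where $\fa$ is a fractional ideal, $\bar\xi=-\xi$, $\operatorname{Im}\varphi(\xi)>0$ for $\varphi\in\Phi$, and $\xi\fa\bar\fa$ is the inverse different. The pairs $(\fa,\xi)$ and $(c\fa,\xi/c\bar c)$ are identified for $c\in K^\times$ \cite[\S14]{S3}. Exactly six elements of $\Phi$ change the sign of $\sqrt{-102}$, so $(\cO_K,u/(2\sqrt{-102}))$ is such a pair for a suitable $u\in\cO_F^\times$. For any other pair, $\fa\bar\fa$ has a totally positive generator, so $\fa$ is principal. Taking $\fa=\cO_K$, the two values of $\xi$ differ by a totally positive unit, which is the norm of a unit. This proves existence and uniqueness.

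The variety is simple because $\Phi$ is primitive. Its conjugate by $\sigma\in\Gamma_\Q$ is principally polarized of type $\sigma\Phi=\Phi[\sigma]$. Composing the $\cO_K$-action with $[\sigma]^{-1}$ changes the type back to $\Phi$. By uniqueness, the conjugate is isomorphic to $(A,\lambda)$.
\end{proof}

\begin{proof}[Proof of Proposition \tb{E}]
Fix an embedding $\Qb\subset\Qb_{17}$, and suppose that the pair $(A,\lambda)$ of Lemma \ref{unique} has a model over $\Q_{17}$. We construct an element of $F_1$ that violates Hilbert reciprocity.

\tb{i)} \emph{Two commuting endomorphisms.} The model has potentially good reduction. Let $\tilde A$ be its reduction over $\overline{\mathbb F}_{17}$. An element $\sigma$ of the Weil group of degree $m\ge0$ induces an isomorphism $\tilde A^{(17^m)}\to\tilde A$. Composing with the relative Frobenius gives $R(\sigma)\in\End(\tilde A)$, which acts as $\sigma$ on the Tate modules for $\ell\ne17$ (cf.\ \cite[\S2]{ST}). It multiplies $\lambda$ by $17^m$, and it induces $[\sigma]$ on $K$ by conjugation.

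By Theorem \ref{cm}, inertia over the completion of $K$ acts through the six roots of unity in $K$. Indeed, over that completion our model is a twist by $\mu$ of the model over $K$ given by Lemma \ref{line}. So the image of the full inertia group has order dividing $12$, and wild inertia acts trivially.

Choose an inertia element $t$ that is nontrivial on $K$. Replacing it by its cube, we may assume that $T=R(t)$ satisfies $T^2=\pm1$. By Lemma \ref{ram}\,\tb{c)}, we can choose $s$ of degree one with $s|_K=\rho$. Put $S=R(s)$. Then
\[
STS^{-1}=T^{17}=T .
\]
Conjugation by $S$ induces $\rho$ on $K$. Conjugation by $T$ induces $\tau=[t]$, which is a reflection in $H$ moving $\sqrt2$. Define $F_1$ using this $\tau$.

\tb{ii)} \emph{Comparison with an elliptic curve.} The element $S^2$ commutes with $K$ and with $S$, so it lies in $F$. It multiplies $\lambda$ by $17^2$, so $S^2=\pm17$. A power of $S$ is the Frobenius endomorphism of $\tilde A$ over a finite field. Hence $\tilde A$ is supersingular.

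Let $E$ be the supersingular reduction of $y^2=x^3+1$, with $\Z[\omega]$ acting on its tangent space through the fixed embedding. Here $\omega$ is a primitive cube root of unity. Put $A_0=E\otimes_\Z\cO_F$, and let $\lambda_0$ be the polarization given by the principal polarization of $E$ and the trace form of $F$. The algebra $\End(A_0)\otimes\Q$ contains $K=\Q(\omega)\otimes F$, the Frobenius $j$ of $E$, and the involution $\tau_0=1\otimes\tau|_F$. The elements $j$ and $\tau_0$ commute. They induce $\rho$ and $\tau$ on $K$, and they multiply $\lambda_0$ by $17$ and $1$.

By the Skolem--Noether theorem there is a $K$-linear quasi-isogeny $A_0\to\tilde A$. Transporting everything to $A_0$, we have
\[
\lambda=\lambda_0\alpha,\qquad S=yj,\qquad T=x\tau_0,
\]
with $\alpha\in F$ totally positive and $x,y\in K^\times$. Since $S$ multiplies $\lambda$ by $17$, we have $y\bar y=1$. By Hilbert 90, we may change the quasi-isogeny by an element of $K^\times$ so that $y=1$. Then $ST=TS$ says that $x\in F$. Since $T$ preserves $\lambda$ and $T^2=\pm1$, we obtain
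\begin{equation}\label{alpha}
\tau(\alpha)=\alpha x^2,\qquad x\,\tau(x)=\pm1,\qquad x\in F .
\end{equation}

\tb{iii)} \emph{Valuations of $\alpha$ away from $17$.} For $\ell\neq17$, let $e$ generate $T_\ell E$ over $\Z[\omega]\otimes\Z_\ell$. Then $T_\ell\tilde A=\fa e$ for a fractional ideal $\fa$ of $\cO_K\otimes\Z_\ell$. The element $S=j$ is an automorphism of both Tate modules, so $\bar\fa=\fa$. Up to a factor in $\Z_\ell^\times$, the Weil pairing of $\lambda$ is $(ue,ve)\mapsto\Tr(\alpha u\bar v/\sqrt{-3})$. It is perfect on $\fa e$, so $\alpha\fa^2=(2\sqrt{34})^{-1}$ at $\ell$. As $K/F$ is unramified, $\alpha$ has odd valuation at the primes of $F$ above $2$, and even valuation at all primes not dividing $34$.

\tb{iv)} \emph{Valuations of $\alpha$ at $17$.} Let $\fp\mid17$ be a prime of $F$. The action of $\omega$ splits the $\fp$-parts of the covariant Dieudonn\'e modules of $\tilde A$ and $A_0$ as $M_0\oplus M_1$ and $M_0'\oplus M_1'$, where the index $0$ corresponds to the fixed embedding. Each summand is free of rank one over the discrete valuation ring $\cO_{F_\fp}\otimes W(\overline{\mathbb F}_{17})$. So $M_i=\fp^{m_i}M_i'$ for some integers $m_i$.

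The Lie algebra is the cokernel of the Verschiebung $V$. Therefore $VM_0'=M_1'$ and $VM_0=\fp^{a_\fp}M_1$, where $a_\fp$ counts the elements of $\Phi\smallsetminus H=\{\rho,\rho r\}$ inducing $\fp$. Thus $m_0-m_1=a_\fp$. The different of $F$ has exponent one at $\fp$, so the $\lambda_0$-dual of $M_0'$ is $\fp^{-1}M_1'$. The $\lambda$-dual of $M_0$ is $M_1$. Hence $v_\fp(\alpha)+m_0+m_1=-1$, and
\[
v_\fp(\alpha)\equiv a_\fp+1\pmod2 .
\]
The embeddings $\rho$ and $\rho r$ differ on $\sqrt2$, and $17$ splits in $\Q(\sqrt2)$, so they induce different primes. It follows that $\alpha$ has odd valuation at exactly two of the four primes above $17$.

\tb{v)} \emph{The contradiction.} Suppose $x\tau(x)=1$ in \eqref{alpha}. Then $x=c/\tau(c)$ for some $c\in F^\times$, and $\alpha c^2\in F_1$. By \tb{iii)} and Lemma \ref{ram}\,\tb{d)}, this element has odd valuation at a prime of $F$ ramified over $F_1$, which is impossible.

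So $x\tau(x)=-1$, and $x=(1+\sqrt2)c/\tau(c)$ for some $c\in F^\times$. Since $(1+\sqrt2)^2(2-\sqrt2)=2+\sqrt2$, the totally positive element
\[
\gamma=(2+\sqrt2)\,\alpha c^2
\]
lies in $F_1$. By \tb{iii)}, it has even valuation at every prime of $F$ not above $17$.

Consider the Hilbert symbols $(\gamma,-3)_v$ over $F_1$. They are trivial at the real places. They are trivial at the primes ramified in $F$, by Lemma \ref{ram}\,\tb{d)}. At all other primes not above $17$, the valuation $v(\gamma)$ is even, so they are trivial by Lemma \ref{ram}\,\tb{b)}. By \tb{iv)} and Lemma \ref{ram}\,\tb{c)}, $\gamma$ has odd valuation at exactly one of the two primes above $17$, and $-3$ is a nonresidue at both. The product of all the symbols is therefore $-1$, contradicting Hilbert reciprocity.
\end{proof}

\section{Future Directions}

The first dimension left undecided by Theorem \ref{main} is $12$. By Lemma \ref{line}, a counterexample in any dimension needs a Galois CM field for which $\sigma\mapsto[\sigma]$ is not inner. We do not know whether infinitely many such fields occur with field of moduli $\Q$.

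For fourfolds, Theorem \ref{main} reduces the classification of rational CM points to abelian octic fields. We have not listed those fields.

Finally, the proof of Proposition \tb{E} uses the polarization in an essential way. It leaves open whether the unpolarized variety $A$ can always be defined over $\Q$ when $(A,\lambda)$ has field of moduli $\Q$.

\section*{Appendix}

Table \ref{tab1} lists the pairs satisfying \eqref{pq} with $f_0<2100$, apart from the three excluded by Lemma \ref{small}. In the bound for $M$, each factor is taken from Table \ref{tab2} if its discriminant appears there, and is otherwise an upper bound for $\frac12\log\Delta$. Table \ref{tab2} uses the formula $L(1,\chi_\Delta)=2h\log\epsilon/\sqrt\Delta$, where $h$ is the class number and $\epsilon$ the fundamental unit.

\begin{table}[ht]
\caption{The remaining fields $F=\Q(\sqrt p,\sqrt q)$}\label{tab1}
\begin{tabular}{ccccc}
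\hline
smaller prime&larger prime&least $f_0$&upper bound for $M$&lower bound for $f_0^{1.7}/30000$\\
\hline
2&41&656&$0.63\cdot1.30\cdot1.28<1.1$&2.0\\
2&73, 89, 97, 113&1168&$0.63\cdot2.37\cdot3.41<5.1$&5.4\\
5&89&445&$0.44\cdot1.47\cdot1.16<0.8$&1.0\\
5&241, 281, 401, 409&1205&$0.44\cdot3.01\cdot3.82<5.1$&5.7\\
13&113&1469&$0.67\cdot2.37\cdot3.65<5.8$&8.0\\
17&53&901&$1.02\cdot0.55\cdot3.41<2.0$&3.5\\
17&89&1513&$1.02\cdot1.47\cdot3.67<5.6$&8.4\\
17&101&1717&$1.02\cdot2.31\cdot3.73<8.8$&10.5\\
37&41&1517&$0.82\cdot1.30\cdot3.67<4.0$&8.4\\
\hline
\end{tabular}
\end{table}

\begin{table}[ht]
\caption{Real quadratic fields}\label{tab2}
\begin{tabular}{cccc|cccc}
\hline
$\Delta$&$h$&$\epsilon$&$M(\Delta)\le$&$\Delta$&$h$&$\epsilon$&$M(\Delta)\le$\\
\hline
5&1&$(1+\sqrt5)/2$&0.44&41&1&$32+5\sqrt{41}$&1.30\\
8&1&$1+\sqrt2$&0.63&53&1&$(7+\sqrt{53})/2$&0.55\\
13&1&$(3+\sqrt{13})/2$&0.67&89&1&$500+53\sqrt{89}$&1.47\\
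17&1&$4+\sqrt{17}$&1.02&328&4&$9+\sqrt{82}$&1.28\\
37&1&$6+\sqrt{37}$&0.82&445&4&$(21+\sqrt{445})/2$&1.16\\
\hline
\end{tabular}
\end{table}

\end{document}
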